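# The sharp weighted endpoint inequality for Christ–Journé commutators of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Christ–Journé commutators of every order $n$, in every dimension $d\ge2$, map $L^1(w)$ to $L^{1,\infty}(w)$ with norm $O((n+1)^2[w]_{A_1}[w]_{A_\infty})$. The same holds for their maximal truncations and variation operators, and no angular regularity of the kernel is needed. The quadratic growth in $[w]_{A_1}$ is optimal. For arbitrary weights, the Fefferman–Stein endpoint inequality with an Orlicz maximal function $M_\Phi$ holds for this class of operators if and only if $\int_1^\infty dt/\Phi(t)<\infty$.

## 1. Introduction

### Setting

Let $d\ge2$, $n\ge0$ and $N=n+1$. Let the *symbols* $a_1,\dots,a_n$ be complex Borel functions on $\mathbb R^d$ with $|a_i|\le1$. The Christ–Journé commutator of order $n$ has kernel
$$k(x,y)=K(x-y)\prod_{i=1}^n m_{x,y}a_i,\qquad m_{x,y}a=\int_0^1a(y+t(x-y))\,dt.$$
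An *interval* means a set $I=(t,t']$ with $0<t<t'<\infty$. Put
$$T_If(x)=\int_{|x-y|\in I}k(x,y)f(y)\,dy,\qquad \kappa(I)=\int_{|x|\in I}K(x)\,dx .$$
For an additive function $\nu$ of intervals, let $\operatorname{Var}_\rho(\nu;J)$ be the supremum of $\|(\nu(I))_{I\in\mathcal F}\|_{\ell^\rho}$ over finite families $\mathcal F$ of disjoint intervals in $J$. We omit $J$ when $J=(0,\infty)$. This is a seminorm in $\nu$, and it is subadditive when $J$ is cut into consecutive pieces.

Fix $0<\delta\le\frac12$ and $2<\rho\le\infty$. We assume that $K$ is a Borel function with
$$|K(x)|\le|x|^{-d},\qquad |K(tx)-K(x)|\le(t-1)^\delta|x|^{-d}\ \ (1\le t\le2),\qquad \operatorname{Var}_\rho(\kappa)\le1, \tag{1.1}$$
and we study
$$Vf(x)=\operatorname{Var}_\rho\big(I\mapsto T_If(x)\big).$$
This operator dominates the maximal truncation, and hence the principal value operator. If $\rho<\infty$, the principal value exists wherever $Vf<\infty$.

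Up to a constant factor, (1.1) holds with $\rho=\infty$ for every Calderón–Zygmund convolution kernel, including those of [DL1]. It holds for every $\rho>2$ if the kernel also has mean zero on spheres. It also holds for every $\rho>2$ for the *rough kernels* $\Omega(x/|x|)|x|^{-d}$, where $\Omega$ is bounded and has mean zero.

### Previous results

Christ and Journé [CJ] proved $L^p$ bounds for $1<p<\infty$. Seeger, Smart and Street [SSS] obtained the growth $n^2\log^3(2+n)$, also for symbols in other Lebesgue spaces. Weighted $L^p$ bounds go back to Hofmann [H]. The following is known at $p=1$.

* **Order one.** Weak type $(1,1)$ is due to Grafakos and Honzík [GH] for $d=2$, and to Seeger [S2] for all $d$. Ding and Lai proved it with the weights $|x|^\alpha$, $-2<\alpha<0$, in the plane [DL1], and later with $A_1$ weights for $d\ge2$ [DL2]. Bhojak, Kundu and Shrivastava [BKS] proved the unweighted bound for the maximal truncation.
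* **Higher order.** Lai [La2] recently proved the unweighted weak type $(1,1)$ bound for the commutator itself, for every $n$.
* **Order zero, rough kernels.** The unweighted bounds are due to Seeger [S1] for the operator, Lai [La1] for the maximal truncation, and Bhojak and Shrivastava [BS] for the variation. The weighted bound $[w]_{A_1}[w]_{A_\infty}\log(1+[w]_{A_\infty})$ is due to Li, Pérez, Rivera-Ríos and Roncal [LPRR] for the operator, and to Chen, Liu and Wang [CLW] for the maximal truncation. The paper [CLW] also treats the variation of dyadic and of smooth truncations. It leaves the weighted bound for the full variation open.

### New results

A *Young function* is a convex increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Write $\langle\cdot\rangle_Q$ for the average over a cube $Q$, and put
$$\|u\|_{\Phi,Q}=\inf\{\lambda>0:\langle\Phi(|u|/\lambda)\rangle_Q\le1\},\qquad M_\Phi u(x)=\sup_{Q\ni x}\|u\|_{\Phi,Q},$$
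$$c_\Phi=1+\int_1^\infty\frac{dt}{\Phi(t)} .$$
We write $M_r$ when $\Phi(t)=t^r$, and $M=M_1$. As usual,
$$[w]_{A_1}=\|Mw/w\|_\infty,\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w1_Q)\le[w]_{A_1}.$$

**Theorem A.** *Assume (1.1). Let $\Phi$ be a Young function with $\Phi(1)=1$ and $c_\Phi<\infty$. For all locally integrable $f$ and $u\ge0$, and all $\lambda>0$,*
$$u(\{Vf>\lambda\})\le C_{d,\delta,\rho}\,(n+1)^2\,\frac{c_\Phi}{\lambda}\int|f|\,M_\Phi u. \tag{1.2}$$
*Consequently, for every $w\in A_1$,*
$$\|Vf\|_{L^{1,\infty}(w)}\le C_{d,\delta,\rho}\,(n+1)^2\,[w]_{A_1}[w]_{A_\infty}\|f\|_{L^1(w)}. \tag{1.3}$$

To my knowledge, (1.3) is new for $n\ge1$ even as a qualitative statement, and for $n\ge2$ even when $w=1$. For $n=0$ it removes the logarithm from the bounds of [LPRR, CLW] and answers the variation question of [CLW].

The dependence on the weight is optimal. For bounded, compactly supported $f$, let $Tf(x)=\int k(x,y)f(y)\,dy$ off the support of $f$, and set $Tf=0$ on the support. Thus $|Tf|\le Vf$.

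**Theorem B.** *Let $n\ge1$. Let $K\not\equiv0$ satisfy (1.1), be homogeneous of degree $-d$, and be continuous off the origin. The implicit constants below depend only on $d$ and $K$.*

1. *For each $t\ge1$ there are symbols, a weight with $[w]_{A_1}\le t$, and $f\ne0$ such that $\|Tf\|_{L^{1,\infty}(w)}\gtrsim t^2\|f\|_{L^1(w)}$.*
2. *Let $\Phi(1)=1$. If $\lambda\,u(\{|Tf|>\lambda\})\le C_*\int|f|M_\Phi u$ for all $f,u,\lambda$ and all symbols, then $C_*\gtrsim c_\Phi$. If $c_\Phi=\infty$, there is one choice of symbols for which no finite $C_*$ works.*

*For $n=0$, with the choice of a rough kernel with $|\Omega|\le1$ replacing the choice of symbols, part 1 holds. So does the first assertion of part 2, with $V$ in place of $T$.*

Since $M^{k+1}\approx M_{L(\log L)^k}$, the inequality (1.2) holds with $M^3u$ and fails with $M^2u$. For Calderón–Zygmund operators, $M^2u$ suffices [P1].

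The proof uses the following sparse bound, stated in maximal form. See [CCDO, W, CW] for sparse bounds for related rough operators.

**Theorem C.** *Assume (1.1) and let $1<q\le2$. For $g\in L^q_{\rm loc}$ and $0\le v\in L^1_{\rm loc}$,*
$$\int v\,Vg\le C_{d,\delta,\rho,q}\,(n+1)^2\int\sup_{Q\ni x}\,\langle|g|^q\rangle_Q^{1/q}\langle v\rangle_Q\,dx .$$

The integrand on the right is at most $M_qg\cdot Mv$. Hence $V$ is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$, with norm $O((n+1)^2)$.

### Sources of the method, and notation

Lemma 1 is a form of Seeger's microlocal argument [S1]. The idea of mollifying the symbols and estimating the error microlocally appears in [La2]. Proposition 4 is a variant of the linearizations in [KL, La1, BKS]. Section 4 combines the long and short variations of [JSW] with a Taylor expansion in the spirit of [T]. The stopping time of Section 5 follows [CCDO, LO]. Section 6 uses ideas of Pérez [P1] and Vargas [V].

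In Sections 2–6, implicit constants and the small exponents $c>0$ depend only on $d,\delta,\rho$ and on any Lebesgue exponents named. We write $\mathbb S=S^{d-1}$ and $I_j=(2^{j-1},2^j]$. Fix a real radial $\varphi$ with $\hat\varphi\in C_c^\infty$ and $\hat\varphi=1$ near $0$. Let $P_j$ be convolution with $\varphi_j=2^{-jd}\varphi(2^{-j}\cdot)$. By duality and the maximal theorem,
$$\Big\|\sum_jP_{j-s}F_j\Big\|_2\lesssim\Big\|\sum_j|F_j|\Big\|_2. \tag{1.4}$$

## 2. Linear estimates

Let $s\ge0$ be an integer. An *$s$-family* is a sequence $\mathbf f=(f_j)_{j\in\mathbb Z}$ of integrable functions, finitely many of them nonzero, such that
$$\sum_{i\le j}\int_R|f_i|\le|R|\quad\text{for every $j$ and every dyadic cube $R$ of side }2^{j-s}. \tag{2.1}$$
Put $\|\mathbf f\|=\sum_j\|f_j\|_1$. The family is *cancellative* if each $f_j$ has integral zero on every dyadic cube of side $2^{j-s}$.

An $s$-family is also an $s'$-family for $0\le s'\le s$. By covering, (2.1) holds up to a constant for balls and for arbitrarily oriented boxes whose widths are all at least $2^{j-s}$.

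For a dyadic cube $Q$ of side $2^j$, put $f_Q=f_j1_Q$ and $\alpha_Q=\|f_Q\|_1/|Q|$. Let
$$S=\sum_Q\alpha_Q1_{3Q}.$$
The size bound on $K$ gives $\int_{|x-y|\in I_j}|k(x,y)f_Q(y)|\,dy\lesssim\alpha_Q1_{3Q}(x)$.

The dyadic cubes split into $3^d$ *classes* in each of which the triples $3Q$ are nested or disjoint: classify $2^j(l+[0,1)^d)$ by $(-1)^j(l-(1,\dots,1))$ modulo $3$. By (2.1), $\sum_{3Q'\subset3Q}\alpha_{Q'}|Q'|\le|3Q|$. Within one class, expand the $p$-th power of the sum defining $S$ over nested chains, and sum the smallest cube first. This gives
$$\int S^p\lesssim_p\|\mathbf f\|\qquad(p=1,2,3,\dots). \tag{2.2}$$

The first lemma requires neither cancellation nor regularity in $y$.

**Lemma 1.** *Let $h_j(y,\theta,r)$ be Borel functions, bounded by $1$ and zero for $r\notin[0,1]$. Suppose that, for some $\Lambda\ge1$,*
$$\int|h_j(y,\theta,r+t)-h_j(y,\theta,r)|\,dr\le\Lambda|t|^\delta\qquad(t\in\mathbb R).$$
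*Define $A_j$ on $L^1$ by*
$$\int\phi\,A_jf=\int f(y)\int_{\mathbb S}\int h_j(y,\theta,r)\,\phi(y+2^jr\theta)\,dr\,d\theta\,dy .$$
*Then for every $s$-family, $\sum_j(1-P_{j-s})A_jf_j=G+H$ with*
$$\|G\|_2^2+\|H\|_1\lesssim\Lambda2^{-cs}\|\mathbf f\|.$$

*Proof.* Put $\zeta=2^{-s\delta/(d+3)}$ and $\eta=\zeta^{1/(2d-1)}$. The range $r\le\eta$ contributes $O(\eta\|\mathbf f\|)$ in $L^1$, and we put it into $H$. So we may assume that $h_j=0$ for $r\le\eta$, with $\Lambda$ replaced by $\Lambda+2$.

Let $e$ run over a maximal $\zeta$-separated subset of $\mathbb S$, and partition $\mathbb S$ into sets $E_e\subset\{|\theta-e|\le\zeta\}$. Let $A_j^e$ be the part of $A_j$ with $\theta\in E_e$. Let $\Gamma_e$ be the Fourier multiplier $\chi(e\cdot\xi/(\zeta|\xi|))$, where $\chi$ is smooth and $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Set
$$G=\sum_e\Gamma_e\sum_j(1-P_{j-s})A_j^ef_j .$$
For each $\xi\neq0$, at most $O(\zeta^{2-d})$ of the multipliers are nonzero. Plancherel's theorem and (1.4) give
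$$\|G\|_2^2\lesssim\zeta^{2-d}\sum_e\Big\|\sum_j|A_j^ef_j|\Big\|_2^2 .$$

Fix $e$. Let $R_j$ be the centred box with side $2^{j+1}$ along $e$ and sides $2^{j+1}\zeta$ in fixed perpendicular directions. In polar coordinates one sees that
$$|A_j^ef_j|\le\eta^{1-d}2^{-jd}1_{R_j}*|f_j|.$$
For $i\le j$ we have $2^{-id}1_{R_i}*1_{R_j}\lesssim\zeta^{d-1}1_{2R_j}$. Since $\zeta\ge2^{-s}$, (2.1) yields
$$\Big\|\sum_j2^{-jd}1_{R_j}*|f_j|\Big\|_2^2\lesssim\sum_j\int|f_j(y)|\,2^{-jd}\zeta^{d-1}\Big(\sum_{i\le j}\int_{y+2R_j}|f_i|\Big)dy\lesssim\zeta^{2d-2}\|\mathbf f\| .$$
There are $O(\zeta^{1-d})$ vectors $e$. Therefore $\|G\|_2^2\lesssim\zeta\eta^{2-2d}\|\mathbf f\|=\eta\|\mathbf f\|$.

What remains is
$$\sum_{e,j}\sum_{l\ge s}(1-\Gamma_e)(P_{j-l-1}-P_{j-l})A_j^ef_j.$$
Let $\psi$ be the convolution kernel of $(1-\Gamma_e)(P_{j-l-1}-P_{j-l})$. Rescaling and integrating by parts $d+2$ times gives
$$\int|\psi(z)||z|^\delta dz\lesssim\zeta^{-d-2}2^{(j-l)\delta}.$$
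If $\theta\in E_e$, then $\hat\psi$ vanishes on $\theta^\perp$. So $\psi$ has integral zero on every line parallel to $\theta$. With $h=h_j(y,\theta,\cdot)$, this gives
$$\int\psi(x-2^jr\theta)h(r)\,dr=\int\psi(x-2^jr\theta)\big[h(r)-h(2^{-j}x\cdot\theta)\big]dr .$$
The $L^1(dx)$ norm of this expression is at most
$$\int|\psi(z)|\int|h(r)-h(r+2^{-j}z\cdot\theta)|\,dr\,dz\lesssim\Lambda\zeta^{-d-2}2^{-l\delta}.$$
Integrate in $\theta$ and $y$, and sum over $e,j,l$. The total is $O(\Lambda\zeta\|\mathbf f\|)$. ∎

The same lemma controls the error made by mollifying a symbol.

**Lemma 2.** *Let $|a|\le1$ and*
$$\mathcal E_jf(x)=2^{-jd}\int_{|x-y|\in I_j}|m_{x,y}(a-P_{j-s}a)|\,|f(y)|\,dy .$$
*For every $s$-family, $\|\sum_j\mathcal E_jf_j\|_2^2\lesssim2^{-cs}\|\mathbf f\|$.*

*Proof.* We first show that for a ball $B$ of radius $2^{j+1}$,
$$\sum_{i\le j}\|\mathcal E_i(f_i1_B)\|_1\lesssim2^{-cs}|B|. \tag{2.3}$$
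Write $x=y+2^it\theta$ with $\frac12<t\le1$, so that
$$m_{x,y}\phi=t^{-1}\int_0^t\phi(y+2^ir\theta)\,dr.$$
Choose unimodular $\sigma_i(y,\theta,t)$ with $\sigma_i\,m_{x,y}(a-P_{i-s}a)\ge0$, and put
$$h_i(y,\theta,r)=1_{[0,1]}(r)\int_{\max(r,1/2)}^1\sigma_i(y,\theta,t)\,t^{d-2}dt .$$
These functions have total variation at most $1$ in $r$, and they satisfy the hypotheses of Lemma 1 with $\Lambda=1$. The left side of (2.3) equals $\int aF$, where
$$F=\sum_{i\le j}(1-P_{i-s})A_i(|f_i|1_B).$$

The functions $|f_i|1_B$, $i\le j$, form an $s$-family of total mass $O(|B|)$. Lemma 1 gives
$$\int_{3B}|F|\le|3B|^{1/2}\|G\|_2+\|H\|_1\lesssim2^{-cs}|B|.$$
Each $A_i(|f_i|1_B)$ is supported in $2B$. The decay of $\varphi$ therefore gives $\int_{(3B)^c}|F|\lesssim2^{-s}|B|$. This proves (2.3).

Now expand the square, and use the size bound for the factor with the larger index:
$$\Big\|\sum_j\mathcal E_jf_j\Big\|_2^2\lesssim\sum_j\int|f_j(y)|\,2^{-jd}\int_{B(y,2^j)}\sum_{i\le j}\mathcal E_if_i(x)\,dx\,dy .$$
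Apply (2.3) with $B=B(y,2^{j+1})$. ∎

**Lemma 3.** *Let $\mathbf f$ be a cancellative $s$-family, $J\subset(\frac12,1]$ an interval, and $2\le p<\infty$. Then*
$$\Big\|\sum_jT_{2^jJ}f_j\Big\|_p\lesssim N2^{-cs}\|\mathbf f\|^{1/p}.$$
*The same holds for the transposed operators.*

*Proof.* Transposition only replaces $K$ by $K(-\,\cdot)$, so it suffices to prove the first claim. Put $T_j=T_{2^jJ}$, $F=\sum_jT_jf_j$ and $s'=\lfloor s/2\rfloor$.

Let $\Pi$ be the nearest-point projection of $\mathbb C$ onto the closed unit disc. Define $\tilde T_j$ by replacing $\prod_im_{x,y}a_i$ in $T_j$ with
$$b_j(x,y)=\prod_i\Pi\big(m_{x,y}P_{j-s'}a_i\big).$$
Then $|b_j|\le1$, and $b_j$ has Lipschitz constant $O(N2^{s'-j})$. Moreover,
$$\Big|\prod_im_{x,y}a_i-b_j(x,y)\Big|\le\sum_i|m_{x,y}(a_i-P_{j-s'}a_i)|.$$
Decompose
$$T_j=(1-P_{j-s'})T_j+P_{j-s'}(T_j-\tilde T_j)+P_{j-s'}\tilde T_j .$$

For the first term, $T_j$ has the form $A_j$ with $h_j=1_J(r)2^{jd}r^{d-1}k(y+2^jr\theta,y)$. Each function $r\mapsto m_{y+2^jr\theta,y}a_i$ is $4$-Lipschitz on $[\frac12,1]$. By (1.1), Lemma 1 applies to $h_j/2$ with $\Lambda\lesssim N$.

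The sum of the second terms has squared $L^2$ norm $O(N^22^{-cs}\|\mathbf f\|)$, by (1.4) and Lemma 2.

The third term has kernel
$$\int_{|z|\in2^jJ}\varphi_{j-s'}(x-y-z)K(z)\,b_j(y+z,y)\,dz .$$
As a function of $y$ with values in $L^1(dx)$, this has Lipschitz constant $O(N2^{s'-j})$. Cancellation gives $\|P_{j-s'}\tilde T_jf_j\|_1\lesssim N2^{s'-s}\|f_j\|_1$.

Thus $F=G+H$ with $\|G\|_2^2+\|H\|_1\lesssim N^22^{-cs}\|\mathbf f\|$. Also $|F|\lesssim S$. Considering which of $|G|$ and $|H|$ is larger, we get
$$|F|^2\lesssim|G|^2+|H|^{1/2}S^{3/2}.$$
Cauchy–Schwarz and (2.2) prove the case $p=2$. For $p>2$, use Hölder's inequality between this case and (2.2) with an integer exponent larger than $p$. ∎

## 3. The variation of the bad function

**Proposition 4.** *Let $\mathbf f$ be a cancellative $s$-family and $F_I=\sum_jT_{I\cap I_j}f_j$. Then*
$$\|\operatorname{Var}_2(I\mapsto F_I)\|_2\lesssim N2^{-cs}\|\mathbf f\|^{1/2}.$$

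*Proof.* Put $F^*=\sup_t|F_{(t,\infty)}|$. Since $\operatorname{Var}_1F\lesssim S$, we have $(\operatorname{Var}_2F)^2\lesssim SF^*$. By (2.2), it suffices to prove
$$\|F^*\|_2^2\lesssim N^22^{-cs}\|\mathbf f\|.$$

Discarding any collection of the pieces $f_Q$ leaves a cancellative $s$-family. So we may assume that all $Q$ with $\alpha_Q>0$ lie in one class. Let $c_0\le1$ be an exponent valid in Lemma 3 for $p=2$, and put
$$\varepsilon=N^22^{-2c_0s},\qquad D=\lfloor2^{c_0s/2}\rfloor .$$

*One scale.* Let $F^\circ=\sup_j\sup_{2^{j-1}\le t<2^j}|T_{(t,2^j]}f_j|$. Divide each $I_j$ into $D$ equal parts, and round $t$ down to the left endpoint of a part. Cover the resulting thin annulus by dyadic cubes of side $2^{j-s}$ and use (2.1). Since $D\le2^s$, the rounding error is
$$O(\min(1/D,S))=O((S/D)^{1/2}).$$
Apply Lemma 3 to each single $f_j$ and each of the $D$ endpoints, and sum the squares. This gives
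$$\|F^\circ\|_2^2\lesssim(D\varepsilon+D^{-1})\|\mathbf f\|.$$

*Several scales.* For $\ell(Q)=2^j$ put $X_Q=T_{I_j}f_Q$, and define
$$\tau(Q)=\sum_{3Q'\supseteq3Q}\alpha_{Q'},\qquad \Sigma_m=\sum_{\tau(Q)\le m/D}X_Q\quad(0\le m\le D^2).$$
Lemma 3 gives $\|\Sigma_m\|_2^2\lesssim\varepsilon\|\mathbf f\|$.

Fix $x$ with $S(x)\le D$. List the cubes with $\alpha_Q>0$ and $x\in3Q$ as $Q_1,Q_2,\dots$, in decreasing size. Then $\tau(Q_l)=\alpha_{Q_1}+\dots+\alpha_{Q_l}$. Up to an error $F^\circ(x)$, each $F_{(t,\infty)}(x)$ is either zero or a partial sum $X_{Q_1}(x)+\dots+X_{Q_l}(x)$.

Take $m=\lfloor D\tau(Q_l)\rfloor\le D^2$. Then $\Sigma_m(x)$ is the partial sum up to some $l'\le l$. If $l'<l$, then $\tau(Q_{l'+1})>m/D$, and so
$$\alpha_{Q_{l'+2}}+\dots+\alpha_{Q_l}\le\min(1/D,S(x)).$$
The one remaining term satisfies $|X_{Q_{l'+1}}(x)|\le F^\circ(x)$.

Where $S>D$, we use $F^*\lesssim S\le D^{-1/2}S^{3/2}$. Altogether,
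$$F^*\lesssim F^\circ+\Big(\sum_m|\Sigma_m|^2\Big)^{1/2}+D^{-1/2}(S^{1/2}+S^{3/2}).$$
Hence $\|F^*\|_2^2\lesssim(D^2\varepsilon+D^{-1})\|\mathbf f\|$, as required. ∎

Call $(b_L)_{L\in\mathcal L}$ a *system of atoms* if the $L$ are disjoint dyadic cubes of finite total measure, and
$$b_L=0\text{ off }L,\qquad \int b_L=0,\qquad \|b_L\|_1\le|L|.$$
The functions $f_j=\sum_{\ell(L)=2^{j-s}}b_L$, for $j$ in any finite range, then form a cancellative $s$-family. Put
$$W_s^{\mathcal L}=\operatorname{Var}_2\Big(I\mapsto\sum_jT_{I\cap I_j}f_j\Big).$$
Proposition 4 and monotone convergence give, for a fixed $c_1>0$,
$$\|W_s^{\mathcal L}\|_2^2\lesssim N^22^{-2c_1s}\sum_{L\in\mathcal L}|L|. \tag{3.1}$$
By subadditivity,
$$V\Big(\sum_Lb_L\Big)\le\sum_{s\ge1}W_s^{\mathcal L}\quad\text{outside }\bigcup_L3L. \tag{3.2}$$

## 4. A local estimate for bounded functions

Fix $j_0\in\mathbb Z$. No constant will depend on it. For a dyadic cube $Q$ put
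$$V^Qg(x)=\operatorname{Var}_\rho\big(I\mapsto T_Ig(x);\,(2^{j_0},\ell(Q)]\big),$$
with $V^Q=0$ if $\ell(Q)\le2^{j_0}$. On $Q$, this depends only on the values of $g$ and of the symbols in $3Q$.

**Proposition 5.** *If $|g|\le1$, then $\int_QV^Qg\lesssim N^2|Q|$.*

*Proof.* Put $a_0=g$. We may assume that $a_0,\dots,a_n$ vanish outside $3Q$, so that $\|a_i\|_2^2\lesssim|Q|$. Let $\mathbb E_j$ be averaging over the dyadic cubes of side $2^j$. Put $\mathbb D_j=\mathbb E_{j-1}-\mathbb E_j$ and $\varpi(t)=\min(|t|,|t|^{-1})$.

We use the standard estimate (compare [JSW])
$$\|\mathbb D_j\phi\|_2^2+\|(\mathbb E_j-P_j)\phi\|_2^2\lesssim\int|\hat\phi(\xi)|^2\,\varpi(2^j|\xi|)^{1/2}d\xi. \tag{4.1}$$
To see it, suppose first that $\hat\phi$ is supported where $|\xi|\approx2^{-l}$. Then both norms are $O(2^{-|j-l|/2}\|\phi\|_2)$. For $l\ge j$ this follows from Poincaré's inequality. For $l<j$ it follows by duality from the bound $\|\psi(\cdot+z)-\psi\|_2^2\lesssim2^{-j}|z|\|\psi\|_2^2$, valid when $\psi=\mathbb E_j\psi$. Now sum over $l$ using Cauchy–Schwarz.

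We also use two inequalities, valid for $|z_i|,|z_i'|\le1$:
$$\Big|\prod z_i-\prod z_i'\Big|\le\sum|z_i-z_i'|, \tag{4.2}$$
$$\Big|\prod z_i-\prod z_i'-\sum_i(z_i-z_i')\prod_{l\ne i}z_l'\Big|\le\Big(\sum|z_i-z_i'|\Big)^2. \tag{4.3}$$

**Step 1: a square function.** Let $\beta=1-\delta/2$. For $r\in[\frac12,1]$ and $0\le i\le n$ put
$$e_{j,i}(\theta,r)(x)=m_{x,x-2^jr\theta}\,a_i-\mathbb E_ja_i(x),\qquad \epsilon_{j,i}^2=\int_{\mathbb S}\|e_{j,i}(\theta,\cdot)\|^2_{C^\beta([1/2,1];L^2)}\,d\theta .$$
We claim that
$$\sum_j\epsilon_{j,i}^2\lesssim|Q|. \tag{4.4}$$
The segment average has Fourier multiplier $\Theta(2^jr\theta\cdot\xi)$, where $\Theta(t)=\int_0^1e^{-i\tau t}d\tau$. Since $|\Theta(t)|+|\Theta'(t)|\lesssim(1+|t|)^{-1}$,
$$|\Theta(rt)-\Theta(r't)|\lesssim\min(|r-r'|,\varpi(t))\le|r-r'|^\beta\varpi(t)^{1-\beta}.$$
As $\sum_j\varpi(2^jt)^{2-2\beta}\lesssim1$, Plancherel's theorem controls the Hölder seminorms in (4.4). The values at $r=1$ are controlled by (4.1) and
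$$\int_{\mathbb S}|\Theta(\theta\cdot\xi)-\hat\varphi(\xi)|^2d\theta\lesssim\varpi(|\xi|).$$
This proves (4.4).

**Step 2: Young integrals.** The functions $h_j(\theta,r)=2^{jd}r^{d-1}K(2^jr\theta)$ are uniformly bounded in $C^\delta[\frac12,1]$ as functions of $r$. Put
$$\gamma_j(\theta,r)(x)=g(x-2^jr\theta)-\mathbb E_jg(x)=\partial_r\big(r\,e_{j,0}(\theta,r)\big)(x).$$
For an interval $J\subset(\frac12,1]$,
$$T_{2^jJ}g(x)=\int_{\mathbb S}\int_Jh_j\prod_{i=1}^n(\mathbb E_ja_i+e_{j,i})\,(\mathbb E_jg+\gamma_j)\,dr\,d\theta. \tag{4.5}$$

Since $\delta+\beta>1$, we have Young's estimate
$$\Big\|\int_JX\,dY\Big\|\lesssim|J|^\beta\|X\|_{C^\delta}\|Y\|_{C^\beta}.$$
It holds for any bounded bilinear product of Banach spaces. Indeed, the Riemann sums with $2^l$ and $2^{l+1}$ equal parts differ by $O(2^{l(1-\delta-\beta)}|J|^{\delta+\beta}\|X\|_{C^\delta}\|Y\|_{C^\beta})$.

Apply it with $Y=re_{j,0}$, which is a $C^1$ function of $r$ with values in $L^2$. Take first $X=h_j$, and then $X=h_je_{j,i}$ with the product $L^2\times L^2\to L^1$. Writing $Z_j(J)=\int_{\mathbb S}\int_Jh_j\gamma_j$, we obtain
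$$\|Z_j(J)\|_2\lesssim|J|^\beta\epsilon_{j,0},\qquad\Big\|\iint h_je_{j,i}\gamma_j\Big\|_1\lesssim\epsilon_{j,i}\,\epsilon_{j,0}. \tag{4.6}$$
Here and below, $\iint$ is taken over $\mathbb S\times[\frac12,1]$.

**Step 3: short variations.** From now on, $j_0<j\le\log_2\ell(Q)$. For a sequence $(X_j)$, let $[X_j]$ denote the $\rho$-variation of its partial sums. Every interval is a union of whole intervals $I_j$ and at most two partial ones. Hence
$$V^Qg\le[T_{I_j}g]+2\big\|\big(\operatorname{Var}_\rho(I\mapsto T_Ig;I_j)\big)_j\big\|_{\ell^\rho}. \tag{4.7}$$

Let $p_j=\prod_{i=0}^n\mathbb E_ja_i$, and let $p_j^{(i)}$ be this product with the $i$-th factor omitted. By (4.2) and (4.5),
$$T_{2^jJ}g=\kappa(2^jJ)p_j+p_j^{(0)}Z_j(J)+O\Big(\int_{\mathbb S}\int_J\sum_{i=1}^n|e_{j,i}|\Big).$$
Consider the contributions of these three terms to the last term of (4.7). The first contributes $O(1)$ pointwise, by (1.1). The third contributes $O(N|Q|^{1/2})$ in $L^2$, by (4.4).

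For the second, every interval is, up to a null set, a disjoint union of dyadic intervals with at most two of each length. Therefore
$$\operatorname{Var}_2(Z_j;(\tfrac12,1])\le\sqrt2\sum_{l\ge1}\Big(\sum_{J\text{ dyadic},\,|J|=2^{-l}}|Z_j(J)|^2\Big)^{1/2}.$$
Since $\beta>\frac12$, (4.6) shows that this has $L^2$ norm $O(\epsilon_{j,0})$. Thus the last term of (4.7) has integral $O(N|Q|)$ over $Q$.

**Step 4: the long variation.** We have two tools. First, $\int_Q[X_j]\le\sum_j\|X_j\|_1$ for any sequence. Second, if the $X_j$ are martingale differences, then Lépingle's inequality [Le] (Doob's inequality if $\rho=\infty$) gives
$$\|[X_j]\|_2^2\lesssim\sum_j\|X_j\|_2^2.$$

By (4.3) and (4.5),
$$T_{I_j}g=\kappa(I_j)p_j+\sum_{i=0}^np_j^{(i)}U_{j,i}+\mathcal R_j,$$
where $U_{j,0}=\iint h_j\gamma_j$, $U_{j,i}=\iint h_je_{j,i}$ for $i\ge1$, and
$$|\mathcal R_j|\lesssim\sum_{i=1}^n\Big|\iint h_je_{j,i}\gamma_j\Big|+N\sum_{i=1}^n\iint|e_{j,i}|^2 .$$
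By (4.4) and (4.6), $\sum_j\|\mathcal R_j\|_1\lesssim N^2|Q|$.

*The terms $p_j^{(i)}U_{j,i}$.* Fix $i$. We have $U_{j,i}=\mu_j*a_i-\kappa(I_j)\mathbb E_ja_i$, where
$$\hat\mu_j(\xi)=\iint h_j\,\Theta_i(2^jr\theta\cdot\xi).$$
Here $\Theta_0(t)=e^{-\sqrt{-1}\,t}$, and $\Theta_i=\Theta$ for $i\ge1$. The $r$-integral is $O(\min(1,|2^j\theta\cdot\xi|^{-\delta}))$, and $\hat\mu_j(0)=\kappa(I_j)$. Consequently
$$|\hat\mu_j(\xi)|\lesssim|2^j\xi|^{-\delta/4},\qquad|\hat\mu_j(\xi)-\kappa(I_j)|\lesssim|2^j\xi|^{\delta/4}.$$
Now $\mathbb D_{j+m}\mathbb E_j$ equals $0$ for $m\le0$ and equals $\mathbb D_{j+m}$ for $m\ge1$. Use (4.1) with the first bound when $m\le0$ and with the second when $m\ge1$. This gives
$$\sum_j\|\mathbb D_{j+m}U_{j,i}\|_2^2\lesssim2^{-\delta|m|/2}|Q|\qquad(m\in\mathbb Z).$$

With $m^+=\max(m,0)$, write
$$p_j^{(i)}U_{j,i}=\sum_m p^{(i)}_{j+m^+}\,\mathbb D_{j+m}U_{j,i}+\sum_{m\ge1}\big(p_j^{(i)}-p^{(i)}_{j+m}\big)\mathbb D_{j+m}U_{j,i}.$$
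For fixed $m$, the terms of the first sum are martingale differences in $j$. This is because $p^{(i)}_{j+m^+}$ is constant on dyadic cubes of side $2^{j+m}$. It is also bounded by $1$, so Lépingle's inequality applies with the bound above. For the second sum we use Cauchy–Schwarz and
$$\sum_j\|p_j^{(i)}-p^{(i)}_{j+m}\|_2^2\lesssim m^2N^2|Q|,$$
which follows from (4.2). Summing over $m$ gives $\int_Q[p_j^{(i)}U_{j,i}]\lesssim N|Q|$. There are $N$ values of $i$.

*The term $\kappa(I_j)p_j$.* Put $s_j=\kappa((2^{j_0},2^j])$, with $s_{j_0}=0$, and $X_j=p_{j-1}-p_j$. Then
$$\kappa(I_j)p_j=(s_jp_j-s_{j-1}p_{j-1})+s_{j-1}X_j.$$
By (1.1), $|s_j|\le1$ and $[\kappa(I_j)p_j]\le1+[X_j]+[s_{j-1}X_j]$. By (4.3),
$$X_j=\sum_{i=0}^np_j^{(i)}\mathbb D_ja_i+O\Big(N\sum_{i=0}^n|\mathbb D_ja_i|^2\Big).$$
The first part is a martingale difference, and the $s_j$ are constants. Our two tools give $\int_Q([X_j]+[s_{j-1}X_j])\lesssim N^2|Q|$. This completes the proof. ∎

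**Corollary 6.** *For locally integrable $g$ and $\lambda\ge1$,*
$$\big|\{x\in Q:V^Qg>N^2\lambda^2\langle|g|\rangle_{3Q}\}\big|\lesssim|Q|/\lambda .$$

*Proof.* Normalize $\langle|g|\rangle_{3Q}=1$. Take the Calderón–Zygmund decomposition of $g1_{3Q}$ at height $\lambda$. The triples of the selected cubes have total measure $O(|Q|/\lambda)$. The good part is $O(\lambda)$, so Proposition 5 and Chebyshev's inequality handle it. The bad part, divided by $2^{d+1}\lambda$, is the sum of a system of atoms. So (3.1), (3.2) and Chebyshev's inequality handle it. ∎

## 5. Proof of Theorem C

We show that every dyadic cube $Q$ contains disjoint dyadic cubes $L$ with $\sum|L|\le\frac12|Q|$ and
$$\int_Qv\,V^Qg\le CN^2\langle|g|^q\rangle_{3Q}^{1/q}\langle v\rangle_Q|Q|+\sum_L\int_Lv\,V^Lg. \tag{5.1}$$

This suffices. Iterate (5.1), starting from all dyadic cubes of side $2^{j_1}$. The process stops once the sides are at most $2^{j_0}$. The cubes $Q$ that occur have pairwise disjoint subsets $Q\setminus\bigcup L$ of measure at least $|Q|/2$. So the sum of the main terms is bounded by the right side of Theorem C. Finally let $j_0\to-\infty$ and $j_1\to\infty$.

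To prove (5.1), we may assume that $g$ vanishes outside $3Q$, that $v$ vanishes outside $Q$, and that both averages equal $1$. By Corollary 6 and the maximal theorem, for a large constant $C_0$ the set
$$E=\{x\in Q:\ V^Qg>C_0N^2\ \text{ or }\ M_qg>C_0\ \text{ or }\ Mv>C_0\}$$
has measure at most $2^{-d-2}|Q|$.

Let $L$ run over the maximal dyadic subcubes of $Q$ with $|L\cap E|>2^{-d-1}|L|$. They cover $E$ up to a null set, and $\sum|L|\le\frac12|Q|$. The sets $L'=L\setminus E$ satisfy $|L'|\ge\frac12|L|$. In particular, $\langle v\rangle_L\le C_0$. The set $Q\setminus\bigcup L$ contributes at most $C_0N^2|Q|$ to the left side of (5.1).

For $x\in L$ and $x'\in L'$ put $\nu(I)=T_Ig(x)-T_Ig(x')$. For $s\ge1$ define $j$ by $2^j=2^s\ell(L)$. Let $\omega_s(x,x')=\operatorname{Var}_2(\nu;I_j)$ if $2^{j_0}<2^j\le\ell(Q)$, and let $\omega_s=0$ otherwise. Then
$$V^Qg(x)\le V^Lg(x)+C_0N^2+\sum_{s\ge1}\omega_s(x,x').$$
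Let $\pi$ be the measure equal to $v(x)|L'|^{-1}dx\,dx'$ on each $L\times L'$. Its total mass is at most $|Q|$. By Cauchy–Schwarz, (5.1) follows once we prove
$$\int\omega_s^2\,d\pi\lesssim N2^{-cs}|Q|. \tag{5.2}$$

Fix $s$, and keep only those $L$ whose $j$ is in the stated range. Divide $(\frac12,1]$ into $D$ equal intervals $J$. Since $M_qg(x')\le C_0$ and $|x-x'|\lesssim2^j$, Hölder's inequality shows that the total variation of $\nu$ is $O(1)$ on $I_j$, and is $O(D^{-1/q'})$ on each $2^jJ$. Hence
$$\omega_s^2\le\operatorname{Var}_1(\nu;I_j)\operatorname{Var}_\infty(\nu;I_j)\lesssim D^{-1/q'}+\sum_J|\nu(2^jJ)| .$$

Fix $J$, and choose a unimodular $\sigma(x,x')$ with $\sigma\,\nu(2^jJ)\ge0$. Let $b_L$ be the density of the first marginal of $\sigma\pi|_{L\times L'}$ minus that of the second. Then $b_L$ vanishes off $L$, has integral zero, and satisfies $\|b_L\|_1\le2C_0|L|$. Put $f_j=\sum_{\ell(L)=2^{j-s}}b_L$. Lemma 3 for the transposed operators, with $p=q'$, gives
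$$\int|\nu(2^jJ)|\,d\pi=\int g\sum_jT^{\,t}_{2^jJ}f_j\lesssim|Q|^{1/q}N2^{-cs}|Q|^{1/q'} .$$
Thus the left side of (5.2) is $O((D^{-1/q'}+DN2^{-cs})|Q|)$. Choose $D\approx2^{cs/2}$. ∎

## 6. Proof of Theorem A

Let $\Psi(t)=t\log(e+t)$. We first show that for every weight $u$,
$$\int(Vg)^{3/2}u\lesssim N^3\int|g|^{3/2}M_\Psi u. \tag{6.1}$$
The Young function complementary to $\Psi(t^{3/2})$ is $\Xi(t)\approx t^3\log^{-2}(e+t)$. Pérez's theorem [P2] says that $M_\Xi$ is bounded on $L^p$ when $\int_1^\infty\Xi(t)t^{-p-1}dt<\infty$. This holds for $p=3$.

Let $\phi\ge0$ with $\|\phi\|_3=1$, and put $v=\phi u^{2/3}$. The generalized Hölder inequality gives $\langle v\rangle_Q\le2\|u\|_{\Psi,Q}^{2/3}\|\phi\|_{\Xi,Q}$. Theorem C with $q=5/4$ yields
$$\int v\,Vg\lesssim N^2\int M_{5/4}\big(g\,(M_\Psi u)^{2/3}\big)\,M_\Xi\phi\lesssim N^2\|g\|_{L^{3/2}(M_\Psi u)}.$$
This is (6.1), by duality.

Next, $t/\Phi(t)$ is nonincreasing, so $c_\Phi\ge t\log t/\Phi(t)$ for $t\ge1$. Hence $\Psi\lesssim1+c_\Phi\Phi$, and convexity gives
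$$Mu\le M_\Phi u,\qquad M_\Psi u\lesssim c_\Phi M_\Phi u. \tag{6.2}$$

We turn to (1.2). Assume that $u\not\equiv0$ and that $\mathcal I=\int|f|M_\Phi u$ is finite. Since $Vf\le\liminf_{R\to\infty}V(f1_{B(0,R)})$, we may assume $f\in L^1$. By homogeneity, it suffices to prove
$$u(\{Vf>3N^2\})\lesssim c_\Phi\mathcal I .$$

Take the Calderón–Zygmund decomposition $f=g+b$ at height $2^{-d-1}$. Then $|g|\le1$, and $b=\sum_Lb_L$ is the sum of a system of atoms. Put $\mu_L=\operatorname{ess\,inf}_LM_\Phi u\in(0,\infty)$. Since $|L|\lesssim\int_L|f|$,
$$\sum_L\mu_L|L|\lesssim\mathcal I. \tag{6.3}$$
In particular, the set $E^*=\bigcup3L$ satisfies $u(E^*)\lesssim\mathcal I$.

**The good part.** Let $\tilde u=u1_{(E^*)^c}$. A cube $R$ that meets both $L$ and $(3L)^c$ satisfies $3R\supset L$. Hence $\sup_LM_\Psi\tilde u\lesssim\inf_LM_\Psi\tilde u$. By (6.1) and (6.2),
$$\tilde u(\{Vg>N^2\})\lesssim\int|g|M_\Psi\tilde u\lesssim\int|f|M_\Psi\tilde u\lesssim c_\Phi\mathcal I .$$

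**The bad part.** For $l\in\mathbb Z$ let $\mathcal L_l=\{L:2^{l-1}\le\mu_L<2^l\}$ and $W_{s,l}=W_s^{\mathcal L_l}$. Put $t_s=2^{c_1s}$, with $c_1$ as in (3.1). By (3.2), outside $E^*$ we have $Vb\le Y+\sum_{s\ge1}X_s$, where
$$Y=\sum_{s\ge1}\sum_lW_{s,l}1_{\{u>2^lt_s\}},\qquad X_s=\sum_lW_{s,l}1_{\{u\le2^lt_s\}} .$$

The size bound on $K$ gives
$$W_{s,l}\lesssim\sum_{L\in\mathcal L_l}\frac{|L|}{|2^{s+2}L|}1_{2^{s+2}L}.$$
Every cube $R$ containing some $L\in\mathcal L_l$ satisfies $\langle\Phi(2^{-l}u)\rangle_R\le1$. It follows that
$$\langle u1_{\{u>2^lt_s\}}\rangle_R\le\frac{2^lt_s}{\Phi(t_s)}.$$
By (6.3) and the monotonicity of $t/\Phi(t)$,
$$\int Yu\lesssim\sum_L\mu_L|L|\sum_{s\ge1}\frac{t_s}{\Phi(t_s)}\lesssim c_\Phi\mathcal I .$$

For $X_s$, Cauchy–Schwarz gives, wherever $u>0$,
$$X_s^2u\le\Big(\sum_l2^lt_sW_{s,l}^2\Big)\sum_{l:\,2^lt_s\ge u}\frac{u}{2^lt_s}\le2t_s\sum_l2^lW_{s,l}^2 .$$
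By (3.1) and (6.3), $\|X_s\|_{L^2(u)}^2\lesssim N^22^{-c_1s}\mathcal I$. Hence $\|\sum_sX_s\|_{L^2(u)}^2\lesssim N^2\mathcal I$. Chebyshev's inequality, applied to $Y$ and to $\sum_sX_s$, completes the proof of (1.2).

For (1.3), take $\Phi(t)=t^r$, so that $c_\Phi=r'$. The sharp reverse Hölder inequality [HP] states that $\langle w^r\rangle_Q^{1/r}\le2\langle w\rangle_Q$ for $r=1+1/(C_d[w]_{A_\infty})$. For this $r$ we have $r'\lesssim[w]_{A_\infty}$ and $M_rw\le2[w]_{A_1}w$. ∎

## 7. Proof of Theorem B

Take $a_2=\dots=a_n=1$, and write $T=T[a]$ with $a=a_1$. The choice $a=u=w=1$ gives a lower bound $\gtrsim1$ in both parts.

Multiply $K$ by a unimodular constant if necessary. Then there is a small $\gamma>0$ such that $\operatorname{Re}K(-z)\gtrsim|z|^{-d}$ on $\mathcal C_{2\gamma}$. Here $\mathcal C_\gamma$ denotes the open cone of half-angle $\gamma$ about a suitable fixed direction.

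The idea is to concentrate $f$ near one finite set and the weight near another. The symbol is supported on thin tubes joining the two sets.

### The configuration

Let $A\ge A_0$ and $m\ge1$ be integers, where $A_0=A_0(d,K)$ is large. Put $\ell_0=1$ and, for $k\ge1$,
$$\ell_k=2^{A2^{dk}},\qquad \tau_k=\ell_k^{-2d-2}.$$
The only *$m$-block* is $[0,\ell_m)^d$. For $k=m,\dots,1$, divide each $k$-block into *$k$-cells* $P=p+[0,2\ell_{k-1})^d$. Each such cell contains one *$(k-1)$-block*, namely $p+[0,\ell_{k-1})^d$. It also contains the cube $Z_P=p+\ell_{k-1}[\frac54,\frac74]^d$, whose centre we call $c_P$.

Let $Y$ be the set of centres of the $0$-blocks, and put
$$f=\sum_{y\in Y}|B(y,\tau_m)|^{-1}1_{B(y,\tau_m)},\qquad\|f\|_1=\#Y .$$
A $k$-cell $P$ contains $2^{-dk}|P|$ points of $Y$, and $\operatorname{dist}(Z_P,Y)\ge\ell_{k-1}/4$.

Call a $k$-cell *central* if it lies in $\frac12Q$, where $Q$ is its $k$-block. The central $k$-cells have total volume $2^{d(k-1)}\#Y$. For a central $k$-cell $P\subset Q$ let
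$$Y_P=\{y\in Y\cap Q:\ y-z\in\mathcal C_\gamma\text{ for all }z\in Z_P\}.$$
Sum over the $k$-cells meeting $c_P+\{z\in\mathcal C_{\gamma/2}:C\ell_{k-1}<|z|<\ell_k/8\}$, with $C=C(d,\gamma)$ large. This gives
$$\sum_{y\in Y_P}|y-c_P|^{-d}\gtrsim2^{-dk}\log(\ell_k/\ell_{k-1})\gtrsim A. \tag{7.1}$$

### The symbol

For the central cells of all levels, choose independent uniformly distributed points $z_P\in Z_P$. Independently, choose independent random signs $\sigma_P$. For $P$ of level $k$, let $U_P$ be the $\tau_k$-neighbourhood of $\bigcup_{y\in Y_P}[z_P,y]$. Put
$$O_P=\bigcup_{P'\ne P}U_{P'},\qquad a_P=1_{U_P\setminus O_P},\qquad a=\sum_P\sigma_Pa_P .$$
The sets $U_P\setminus O_P$ are disjoint, so $|a|\le1$.

**Claim.** *For each central $k$-cell $P$ and each $|\xi|<\tau_k$, we have $|T[a]f(z_P+\xi)|>cA$ with probability at least $\frac14$.*

*Proof.* The tubes of level $i$ lie inside $i$-blocks. Those in one $i$-block have total volume $O(\ell_i^{2d}\cdot\ell_i\tau_i^{d-1})=O(1/\ell_i)$. A cube $R$ of side at least $\frac1{16}$ meets $O(|R|)$ blocks of each level. So, for $A_0$ large and every choice of the points,
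$$\Big|R\cap\bigcup_{P'}U_{P'}\Big|\le\frac{|R|}8 .$$

Put $x=z_P+\xi$. The set $O_P$ is independent of $z_P$. For fixed $y$ and $t\ge\frac18$, the point $y+t(x-y)$ is uniformly distributed in a cube of side at least $\frac1{16}$. Hence the expectation of $m_{x,y}1_{O_P}$ is at most $\frac14$.

Let $f_P$ be the part of $f$ belonging to $Y_P$. Where $f_P(y)>0$, we have $[x,y]\subset U_P$ and $y-x\in\mathcal C_{2\gamma}$, and also $|x-y|\approx|y-c_P|$. In particular, $m_{x,y}a_P=1-m_{x,y}1_{O_P}$. Apply Markov's inequality to
$$\int|y-c_P|^{-d}\,(m_{x,y}1_{O_P})\,f_P(y)\,dy$$
and use (7.1). We find that $\operatorname{Re}T[a_P]f_P(x)\gtrsim A$ with probability at least $\frac12$.

The other points $y$ with $y-x\in\mathcal C_{2\gamma}$ contribute a nonnegative real part to $T[a_P]f(x)$. Now suppose that $y-x\notin\mathcal C_{2\gamma}$. Since $U_P$ lies within $2\tau_k$ of $x+\mathcal C_\gamma$, we have $m_{x,y}a_P\lesssim\tau_k/|x-y|$. The set $Y$ is $1$-separated and at distance $\gtrsim1$ from $x$. So these points contribute
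$$O\Big(\tau_k\int|x-y|^{-d-1}f(y)\,dy\Big)=O(\tau_k).$$

Thus $|T[a_P]f(x)|>cA$ with probability at least $\frac12$. Whatever the other choices are, at least one of the two values of $\sigma_P$ gives $|T[a]f(x)|\ge|T[a_P]f(x)|$. ∎

By Fubini's theorem, the claim has the following consequence.

$(*)$ *Fix a finite positive measure on each $B(0,\tau_k)$. Translate it to the points $z_P$ of level $k$, and sum over all $P$ and $k$. For some realization, the set $\{|T[a]f|>cA\}$ carries at least a quarter of the total mass.*

### Part 1

Take $m=1$ and
$$w(x)=\max\Big(1,\ \max_P|x-z_P|^{-d+1/A}\Big).$$
The points $z_P$ are $1$-separated, and the power weight $|x|^{-d+1/A}$ has $A_1$ characteristic $O(A)$. Considering cubes of side at most $1$ and at least $1$ separately, we get $[w]_{A_1}\lesssim A$.

On the support of $f$ we have $w\lesssim1$, so $\|f\|_{L^1(w)}\lesssim\#Y$. On the other hand,
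$$w(B(z_P,\tau_1))\approx A\tau_1^{1/A}\approx A,$$
and there are $2^{-d}\#Y$ such balls. By $(*)$, some realization satisfies $\|T[a]f\|_{L^{1,\infty}(w)}\gtrsim A^2\#Y$. For large $t$, take $A$ comparable to a small multiple of $t$. Bounded $t$ is covered by the trivial lower bound.

### Part 2

Take $A=A_0$ and $m$ arbitrary. Define $h_k\ge1$ by $\Phi(h_k)|B(0,\tau_k)|=(2\ell_{k-1})^d$, and put
$$u=\sum_{k=1}^m\ \sum_{P\text{ central }k\text{-cell}}h_k1_{B(z_P,\tau_k)} .$$
The balls are disjoint. Every $k$-cell $P$ satisfies
$$\int_P\Phi(u)\le\sum_{i\le k}2^{d(i-k)}|P|\le2|P|.$$

Let a cube $R$ meet both $\operatorname{supp}f$ and one of the balls. Let $k$ be the largest level of a ball that it meets. Then $\ell(R)\gtrsim\ell_{k-1}$, so the $k$-cells meeting $R$ have total volume $O(|R|)$. These cells contain all the balls that $R$ meets. Hence $\langle\Phi(u)\rangle_R\lesssim1$. By convexity, $M_\Phi u\lesssim1$ on $\operatorname{supp}f$.

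Now $(*)$ gives
$$C_*\gtrsim\frac{u(\mathbb R^d)}{\#Y}=\sum_{k=1}^m2^{d(k-1)}\frac{h_k}{\Phi(h_k)} .$$
For a dimensional constant $C$ we have $h_k\le\Phi(h_k)\le t_k:=\ell_k^{C}$. Also $\log(t_{k+1}/t_k)\lesssim2^{dk}$. Since $t/\Phi(t)$ is nonincreasing, the $k$-th term above is $\gtrsim\int_{t_k}^{t_{k+1}}dt/\Phi(t)$. Letting $m\to\infty$, we get
$$C_*\gtrsim\int_{t_1}^\infty\frac{dt}{\Phi(t)}.$$
Since $\int_1^{t_1}dt/\Phi(t)\le\log t_1\lesssim1$ and $C_*\gtrsim1$, we conclude that $C_*\gtrsim c_\Phi$.

Let $C_*(a)$ be the best constant for a single $a\in L^\infty$. It is homogeneous, and it is lower semicontinuous on $L^\infty$ by Fatou's lemma. It also satisfies $C_*(a-a')\le2C_*(a)+2C_*(a')$. If it were finite for every $a$, Baire's theorem would make it bounded on the unit ball. This is impossible when $c_\Phi=\infty$.

### Rough kernels

Take $z_P=c_P$. These points, and those of $Y$, lie in $\frac12\mathbb Z^d$. Let $\Sigma\subset\mathbb S$ be the set of directions of the vectors $x-y$, where $x\in B(z_P,\tau_k)$ for some central $k$-cell $P$, $y\in\operatorname{supp}f$, and $|x-y|\le d\ell_k$.

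Each such vector is within $2\tau_k$ of one of $O(\ell_k^d)$ nonzero points of $\frac12\mathbb Z^d$. So $|\Sigma|\lesssim\sum_k\ell_k^d\tau_k^{d-1}$, and $|\Sigma|\le\frac12|\mathbb S|$ for $A_0$ large.

Let $\Omega=1$ on $\Sigma$ and $\Omega=-|\Sigma|/|\mathbb S\setminus\Sigma|$ elsewhere. Then $|\Omega|\le1$ and $\Omega$ has mean zero. By (7.1), $T_{(1/8,\,d\ell_k]}f\gtrsim A$ on every ball $B(z_P,\tau_k)$. When $m=1$, this truncation equals $Tf$ on these balls. This replaces $(*)$, and the same weights $w$ and $u$ finish the proof. ∎
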